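\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The Menger--Urysohn formula for Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least dimension of $A_1\times\dots\times A_k$ over all decompositions
of an $n$-dimensional compact metric space into $k\geq 2$ non-empty subsets $A_i$.
It equals $\lceil n/(k-1)\rceil-1$, the only exceptions being the two-piece
examples of Dranishnikov and Levin. In particular, the inequality
$\dim (A\cup B)\leq \dim (A\times B)+1$ holds for every $4$-dimensional compact
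metric space $A\cup B$, while the $4$-dimensional cube is a union of three sets
whose product is $1$-dimensional.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10 (54F45 05D15)
\end{abstract}

\section{Introduction}\label{intro}

All spaces considered here are separable and metrizable, and a compact one is
called a compactum. The covering dimension is denoted by $\dim$; for such spaces
it agrees with the small inductive dimension. A decomposition of $X$ into $k$
pieces is a representation $X=A_1\cup\dots\cup A_k$ with all $A_i$ non-empty.

The Menger--Urysohn formula says that $\dim (A\cup B)\leq \dim A+\dim B+1$.
Dranishnikov asked whether, for a decomposition $X=A\cup B$ of a compactum, it can
be sharpened to
\begin{equation}\label{two}
\dim X\leq \dim (A\times B)+1,
\end{equation}
see \cite[Problem 1.5]{d-l}. A decomposition violating (\ref{two}) is called
exotic. It is known that only Boltyanskii compacta, that is, finite dimensional
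compacta with $\dim X^2<2\dim X$, can have exotic decompositions
\cite[Theorem 1.7]{d-l}. Dranishnikov and Levin proved that every Boltyanskii
compactum of dimension at least $5$ does have one \cite[Theorem 1.8]{d-l}.
Dimensions below $4$ are easy to exclude, and to our knowledge the
$4$-dimensional case has remained open. We settle this case, together with the
corresponding question for any number of pieces.

\begin{theorem}\label{main}
Let $X$ be a compactum with $\dim X=n$, $1\leq n<\infty$, and let $k\geq 2$.
The least value of $\dim (A_1\times\dots\times A_k)$ over all decompositions of
$X$ into $k$ pieces is
$$\left\lceil \frac{n}{k-1}\right\rceil-1,$$
unless $k=2$, $n\geq 5$ and $X$ is a Boltyanskii compactum, in which case it is
$n-2$. In particular, a compactum has an exotic decomposition if and only if it is
a Boltyanskii compactum of dimension at least $5$.
\end{theorem}

The existence of a decomposition attaining the exceptional value is the theorem of
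Dranishnikov and Levin, which we quote. The new statements are the exclusion of
$n=4$ for $k=2$ and both bounds for $k\geq 3$.

Let us explain the difficulty in dimension $4$. If $X=A\cup B$ is an exotic
decomposition of a $4$-dimensional compactum, then both pieces are easily seen to
be $2$-dimensional and to contain non-degenerate continua. This is not yet a
contradiction: Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{d-r-s} found a
non-compact $2$-dimensional space whose product with a non-degenerate continuum is
again $2$-dimensional. We get around this by changing the decomposition so that
one piece becomes $\sigma$-compact while the dimension of the product does not
grow.

For $k$ pieces, the natural analogue of (\ref{two}) would be
$\dim X\leq \dim (A_1\times\dots\times A_k)+k-1$. Theorem \ref{main} shows that
for $k\geq 3$ it fails even for cubes, and that the correct inequality is
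multiplicative:
$$\dim X\leq (k-1)\bigl(\dim (A_1\times\dots\times A_k)+1\bigr).$$
For example, $[0,1]^4$ decomposes into three pieces with a $1$-dimensional
product. The decompositions we construct have a stronger property.

\begin{theorem}\label{construction}
Let $k\geq 2$ and $d\geq 0$ be integers and let $X$ be a space with
$\dim X\leq (k-1)(d+1)$. Then $X$ is the union of disjoint sets $A_1,\dots,A_k$
such that every finite or countable product of these sets, with repetitions
allowed, has dimension at most $d$.
\end{theorem}

Individual $d$-dimensional spaces all of whose powers are $d$-dimensional were
constructed by Anderson and Keisler \cite{a-k}, and complete ones by Kulesza
\cite{kulesza}. The transfinite construction of \cite{a-k} is free to discard
unsuitable points, whereas in Theorem \ref{construction} every point has to be
placed in some piece. We achieve this by a general position argument and Hall's
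marriage theorem.

If points may be discarded, the method of \cite{a-k} shows that compactness cannot
be dropped from Theorem \ref{main}. The Menger--Urysohn formula gives
$\dim X\leq k(d+1)-1$ whenever $X$ decomposes into $k$ pieces with a
$d$-dimensional product, and for general spaces nothing better is true.

\begin{theorem}\label{noncompact}
For all integers $k\geq 2$ and $d\geq 0$ there is a space of dimension
$k(d+1)-1$ which decomposes into $k$ pieces with a $d$-dimensional product.
\end{theorem}

The sets in Theorem \ref{construction} are obtained with the help of the axiom of
choice, and their construction uses approximation by polyhedra. We do not know the
answers to the following questions.

\begin{problem}
Is $[0,1]^4$ a union of three non-empty Borel sets with a $1$-dimensional product?
\end{problem}

\begin{problem}
Does Theorem \ref{construction} hold for compacta with $\dim$ replaced throughout
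by the integral cohomological dimension?
\end{problem}

\section{Proof of Theorem \ref{construction}}

We write $[k]=\{1,\dots,k\}$. The classical results of dimension theory that we
use can be found in \cite{engelking}. In this section we need the following three.

\begin{enumerate}
\item[(i)] A space of dimension at most $n$ embeds in a compact subset of
$\R^{2n+1}$ of dimension at most $n$.
\item[(ii)] If $X\subset\R^M$ is compact, $\dim X\leq n$ and $\eta>0$, then there
are a finite union $K\subset \R^M$ of simplices of dimension at most $n$ and a map
$\pi:X\to K$ with $|\pi(x)-x|<\eta$ for all $x\in X$.
\item[(iii)] The limit of an inverse sequence of spaces of dimension at most $d$
has dimension at most $d$.
\end{enumerate}

We also need the marriage theorem for infinite families.

\begin{theorem}\label{hall}
{\rm \cite{hall}} Let $\{E_p\}$ be a family of finite sets, indexed by a set of any
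cardinality. Suppose that for every finite $q$ the union of any $q$ members with
distinct indices has at least $q$ elements. Then one can choose $e_p\in E_p$ so
that $e_p\neq e_{p'}$ whenever $p\neq p'$.
\end{theorem}

Recall that a closed set $L$ is a partition between two sets if its complement
splits into two disjoint open sets, one containing each of them. The next
proposition is a version, for all powers of a space at once, of the classical
construction of a base with boundaries in general position. Its condition (b) has
the same form as the predimension inequalities of Hrushovski \cite{hrushovski}.

\begin{proposition}\label{position}
Let $X\subset\R^M$ be a compactum with $\dim X\leq n$, and let $T=X\times[k]$.
There are positive integers $N_j$ and closed sets $L_j\subset T^{N_j}$,
$j=1,2,\dots$, with the following properties.
\begin{enumerate}
\item[{\rm (a)}] For every $N$, every $p\in T^N$ and every open neighborhood $U$
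of $p$ there are infinitely many $j$ such that $N_j=N$ and $L_j$ is a partition
between $\{p\}$ and $T^N\setminus U$.
\item[{\rm (b)}] For every finite $S\subset X$ there are at most $n|S|$ pairs
$(j,p)$ with $p\in L_j\cap (S\times[k])^{N_j}$.
\end{enumerate}
\end{proposition}
{\bf Proof.} Fix a countable base in each $T^N$, and consider the triples
$(N,\overline V,T^N\setminus V')$, where $V,V'$ belong to the base of $T^N$ and
$\overline V\subset V'$. Arrange them in a sequence $(N_j,P_j,Q_j)$ in which every
triple occurs infinitely often. Let ${\cal F}_j$ be the set of continuous functions
$T^{N_j}\to\R$ that are negative on $P_j$ and positive on $Q_j$. It is a non-empty
open subset of the Banach space $C(T^{N_j})$, so ${\cal F}=\prod_j{\cal F}_j$ is
completely metrizable. For every $f=(f_j)\in{\cal F}$ the sets $L_j=f_j^{-1}(0)$
satisfy (a). We show that they satisfy (b) for a residual set of $f$.

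For a word $w=((i_1,c_1),\dots,(i_N,c_N))\in([v]\times[k])^N$ and a tuple
$x=(x_1,\dots,x_v)$ of points of $\R^M$, put
$$w(x)=((x_{i_1},c_1),\dots,(x_{i_N},c_N))\in(\R^M\times[k])^N.$$
If the entries of $x$ are distinct, then distinct words give distinct points.

Fix an integer $v\geq 1$, a rational $\delta>0$, and $r=nv+1$ distinct pairs
$(j_s,w_s)$, $1\leq s\leq r$, with $w_s\in([v]\times[k])^{N_{j_s}}$. Let $\cal U$
be the set of $f\in{\cal F}$ for which the system
\begin{equation}\label{system}
f_{j_s}(w_s(x))=0,\qquad s=1,\dots,r,
\end{equation}
has no solution $x\in X^v$ with $|x_i-x_{i'}|\geq\delta$ for all $i\neq i'$. There
are countably many sets $\cal U$, and (b) holds for any $f$ lying in all of them.
Each $\cal U$ is open, because the tuples $x$ under consideration form a compact
set. By the Baire theorem it remains to prove that $\cal U$ is dense.

Let $f\in{\cal F}$ and $J=\{j_1,\dots,j_r\}$. Take any $\varepsilon>0$ so small
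that the $\varepsilon$-ball around $f_j$ lies in ${\cal F}_j$ for $j\in J$. Call a
function on $(\R^M\times[k])^N$ a polynomial if it is a polynomial on each of the
$k^N$ copies of $\R^{MN}$. For $j\in J$ choose a polynomial $g_j$ with
$|g_j-f_j|<\varepsilon/3$ on $T^{N_j}$. Take $\pi:X\to K$ as in (ii), and write
$\pi$ also for the induced maps $T^N\to(K\times[k])^N$. We choose
$\eta<\delta/2$ so small that $|g_j\circ\pi-g_j|<\varepsilon/3$ on $T^{N_j}$ for
$j\in J$.

Let $\cal H$ be the finite dimensional vector space of families
$h=(h_j)_{j\in J}$, where $h_j$ is a polynomial of degree at most $r$ on
$(\R^M\times[k])^{N_j}$. If $y\in K^v$ has distinct entries, then the linear map
$${\cal H}\to\R^r,\qquad h\mapsto\bigl(h_{j_s}(w_s(y))\bigr)_{s=1}^r,$$
is onto. Indeed, the points $w_s(y)$ with the same value of $j_s$ are distinct, and
a polynomial of degree at most $r$ can take any values at $r$ or fewer points.

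The tuples in $K^v$ with distinct entries are covered by finitely many smooth
manifolds $\sigma$ of dimension at most $nv$, each consisting of the tuples with
distinct entries in a product of open simplices. For each $\sigma$ the map
$$\Phi:\sigma\times{\cal H}\to\R^r,\qquad
\Phi(y,h)=\bigl((g_{j_s}+h_{j_s})(w_s(y))\bigr)_{s=1}^r,$$
is a submersion. Hence $\Phi^{-1}(0)$ is a smooth manifold of dimension at most
$nv+\dim{\cal H}-r<\dim{\cal H}$, and its projection to $\cal H$ has measure zero.
Choose $h$ outside all these projections and so small that
$|h_j\circ\pi|<\varepsilon/3$ for $j\in J$.

Put $f'_j=(g_j+h_j)\circ\pi$ for $j\in J$, and $f'_j=f_j$ otherwise. Then
$f'\in{\cal F}$ and $\|f'_j-f_j\|<\varepsilon$ for all $j$. If the entries of
$x\in X^v$ are at mutual distances at least $\delta$, then
$y=(\pi(x_1),\dots,\pi(x_v))$ has distinct entries and
$f'_{j_s}(w_s(x))=(g_{j_s}+h_{j_s})(w_s(y))$. By the choice of $h$, these $r$
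numbers are not all zero. Thus $f'\in{\cal U}$. \qed

\noindent
{\bf Proof of Theorem \ref{construction}.} Put $n=(k-1)(d+1)$. The conclusion
passes to subspaces, so by (i) we may assume that $X$ is a compact subset of some
$\R^M$. Let $T$, $N_j$ and $L_j$ be as in Proposition \ref{position}. Call a tuple
$p\in T^N$, $N\geq1$, {\em bad} if it lies in $L_j$ for at least $d+1$ indices $j$
with $N_j=N$.

We first check that {\em a set $W\subset T^N$ without bad tuples has
$\dim W\leq d$}. More generally, let $J$ be a finite set of indices and suppose
that every point of $W$ lies in $L_j$ for at most $t$ indices $j\notin J$. We show
that $\dim W\leq t$ by induction on $t$. For $t=-1$ the set $W$ is empty. Let
$t\geq 0$, let $p\in W$ and let $U$ be an open neighborhood of $p$. By (a), some
$L_j$ with $j\notin J$ is a partition between $\{p\}$ and $T^N\setminus U$. The
induction hypothesis, applied to $W\cap L_j$ and $J\cup\{j\}$, gives
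$\dim (W\cap L_j)\leq t-1$. So the small inductive dimension of $W$ is at most $t$.

For a bad tuple $p=((x_1,c_1),\dots,(x_N,c_N))$ put $S(p)=\{x_1,\dots,x_N\}$.
Consider $q$ distinct bad tuples, of arbitrary lengths, and let $S$ be the union of
the corresponding sets $S(p)$. By (b) we have $(d+1)q\leq n|S|$, that is,
$$q\leq (k-1)|S|.$$
Therefore Theorem \ref{hall} applies to the finite sets $S(p)\times[k-1]$, indexed
by all bad tuples. It assigns to every bad tuple $p$ a point $x(p)\in S(p)$ in such
a way that no point of $X$ is assigned to more than $k-1$ tuples.

Choose $c(p)\in[k]$ such that $(x(p),c(p))$ is an entry of $p$. For each $x\in X$
the set $\{c(p):x(p)=x\}$ has at most $k-1$ elements, so we can choose
$\gamma(x)\in[k]$ outside it. Let
$$\Gamma=\{(x,\gamma(x)):x\in X\}\subset T.$$
The entry $(x(p),c(p))$ of a bad tuple $p$ does not belong to $\Gamma$. Hence no
power $\Gamma^N$ contains a bad tuple, and $\dim\Gamma^N\leq d$ for all $N$.

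Put $A_i=\gamma^{-1}(i)$. Any product of $N$ of these sets embeds in $\Gamma^N$ and
so has dimension at most $d$. The same bound for countable products follows from
(iii). \qed

\section{Proof of Theorem \ref{main}}

In this section $F$ stands for one of the fields $\Q$ and $\Z_p=\Z/p\Z$ with $p$
prime. The cohomological dimension $\dim_F X$ is the supremum of the integers $m$
such that the \v{C}ech group $H^m(X,A;F)$ is non-zero for some closed
$A\subset X$. We have $\dim_F X\leq\dim X$, and $\dim_F X\geq 1$ whenever
$\dim X\geq 1$. General references are \cite{kuzminov} and \cite{survey}.

The following statement is classical for $\dim$. For $\dim_F$, part (2) is due to
Olszewski \cite{olszewski} and part (3) to Dydak \cite{dydak}.

\begin{theorem}\label{basic}
Let $\Delta$ be $\dim$ or $\dim_F$, and let $A$ and $B$ be non-empty subsets of a
finite dimensional compactum $Y$.
\begin{enumerate}
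\item[{\rm (1)}] If $A$ is $\sigma$-compact, then it contains a compactum $C$ with
$\Delta(C)=\Delta(A)$.
\item[{\rm (2)}] $A$ is contained in a $G_\delta$-set $A'\subset Y$ with
$\Delta(A')\leq\Delta(A)$.
\item[{\rm (3)}] $\Delta(A\cup B)\leq\Delta(A)+\Delta(B)+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fields}
{\rm \cite{kuzminov}, \cite{survey}} Let $C$ and $D$ be non-empty finite
dimensional compacta.
\begin{enumerate}
\item[{\rm (1)}] $\dim_F (C\times D)=\dim_F C+\dim_F D$ for every $F$.
\item[{\rm (2)}] $\dim_F C\geq\dim C-1$ for some $F$.
\item[{\rm (3)}] If $\dim D\geq 1$, then $\dim (C\times D)\geq\dim C+1$.
\end{enumerate}
\end{theorem}

Note that if $\dim_F C<\dim C$ for all $F$, then (1) and (2), the latter applied to
$C^2$, give $\dim C^2\leq 2\dim C-1$. Thus a finite dimensional compactum which is
not a Boltyanskii compactum has $\dim_F C=\dim C$ for some $F$.

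\begin{theorem}\label{exotic}
{\rm \cite[Theorem 1.8]{d-l}} Every Boltyanskii compactum $X$ with $\dim X\geq5$
has a decomposition $X=A\cup B$ such that $\dim (A\times B)\leq\dim X-2$.
\end{theorem}

Our lower bounds come from the next proposition. Its last step, which produces a
compactum by enlarging one piece of a decomposition to a $G_\delta$-set and
applying the union formula, is a known device; see for instance \cite{levin}, where
it is also combined with the product formula over $\Z_p$. The new step is the
construction of the set $S$.

\begin{proposition}\label{rectangle}
Let $Y=A\cup B$ be a decomposition of a finite dimensional compactum, let
$G\subset Y\times Y$ be a $G_\delta$-set containing $A\times B$, and let $\Delta$
be $\dim$ or $\dim_F$. Then there are non-empty compacta $C,D\subset Y$ such that
$$C\times D\subset G\qquad\mbox{and}\qquad\Delta(C)+\Delta(D)\geq\Delta(Y)-1.$$
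\end{proposition}
{\bf Proof.} The set $Z=(Y\times Y)\setminus G$ is $\sigma$-compact. Pick
$a\in A$ and define
$$S_0=\{a\},\qquad
S_{t+1}=S_t\cup\{y\in Y:(x,y)\in Z\mbox{ for some }x\in S_t\}.$$
The set added at each step is a projection of $Z\cap(S_t\times Y)$, so by induction
all $S_t$ are $\sigma$-compact. If $x\in A$ and $(x,y)\in Z$, then $y\notin B$ and
hence $y\in A$. Therefore $S=\bigcup_t S_t$ is a non-empty $\sigma$-compact subset
of $A$. By construction
$$S\times(Y\setminus S)\subset G.$$

If $S=Y$, then $A=Y$, and we take $C=Y$ and $D=\{b\}$ for any $b\in B$.

Suppose that $S\neq Y$. By Theorem \ref{basic} there are a compactum $C\subset S$
with $\Delta(C)=\Delta(S)$ and a $G_\delta$-set $S'\supset S$ with
$\Delta(S')\leq\Delta(C)$. If $S'=Y$, let $D$ consist of one point of
$Y\setminus S$. Otherwise $Y\setminus S'$ is non-empty and $\sigma$-compact, and we
choose a compactum $D\subset Y\setminus S'$ with $\Delta(D)=\Delta(Y\setminus S')$.
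In both cases $C\times D\subset S\times(Y\setminus S)\subset G$ and
$\Delta(Y)\leq\Delta(C)+\Delta(D)+1$. \qed

\noindent
{\bf Proof of Theorem \ref{main}.} We begin with the upper bounds. For
$d=\lceil n/(k-1)\rceil-1$ we have $d\geq0$ and $n\leq(k-1)(d+1)$, so Theorem
\ref{construction} gives sets $A_1,\dots,A_k$ covering $X$ all of whose products
have dimension at most $d$. Some of them may be empty. Since $X$ is infinite, one
of them is infinite, and we move a point from it to each of the empty ones. Every
new piece is a subset of an old one, so the product of the new pieces has dimension
at most $d$. In the exceptional case the upper bound $n-2$ is Theorem \ref{exotic}.

For the lower bounds, let $X=A_1\cup\dots\cup A_k$ be any decomposition and put
$d=\dim (A_1\times\dots\times A_k)$. As the pieces are non-empty, the product of
any subfamily of them has dimension at most $d$.

\medskip\noindent
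{\em The case $k=2$.} Take a $G_\delta$-set $G\subset X\times X$ with
$A_1\times A_2\subset G$ and $\dim G\leq d$. For each $F$, Proposition
\ref{rectangle} with $\Delta=\dim_F$ and Theorem \ref{fields}(1) give a compactum
in $G$ whose cohomological dimension over $F$ is at least $\dim_F X-1$. So
$d\geq\dim_F X-1$ for all $F$. This recovers the known bounds: $d\geq n-2$ always,
and $d\geq n-1$ if $X$ is not a Boltyanskii compactum.

It remains to show that $d\leq n-2$ implies $n\geq5$. Apply Proposition
\ref{rectangle} with $\Delta=\dim$. We get non-empty compacta $C$ and $D$ with
$$\dim (C\times D)\leq n-2\qquad\mbox{and}\qquad\dim C+\dim D\geq n-1.$$
By the first inequality both $C$ and $D$ have dimension at most $n-2$, and then by
the second both have positive dimension. Theorem \ref{fields}(3) yields
$$n-2\geq\max\{\dim C,\dim D\}+1\geq\frac{n-1}{2}+1,$$
that is, $n\geq 5$.

\medskip\noindent
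{\em The case $k\geq3$.} We must prove that $n\leq(k-1)(d+1)$. Suppose that
$n>(k-1)(d+1)$. Enlarge each $A_i$ to a $G_\delta$-set $A'_i\subset X$ of dimension
at most $d$. For $I\subset[k]$ the set
$$X_I=X\setminus\bigcup_{i\notin I}A'_i$$
is $\sigma$-compact and is contained in $\bigcup_{i\in I}A_i$. By the
Menger--Urysohn formula,
$$\dim X_I\geq n-(k-|I|)(d+1).$$
Taking $I=\{3\}$ we find a compactum $E\subset A_3$ with $\dim E\geq1$. Taking
$I=\{1,2\}$ we find a compactum $Y\subset A_1\cup A_2$ with $\dim Y\geq d+2$. Both
$A_1$ and $A_2$ meet $Y$, since neither of them can contain it. By Theorem
\ref{fields}(2) there is a field $F$ with $\dim_F Y\geq d+1$.

Let $G'\subset X^3$ be a $G_\delta$-set of dimension at most $d$ containing
$A_1\times A_2\times A_3$, and put
$$G=\{(x,y)\in Y\times Y:\{(x,y)\}\times E\subset G'\}.$$
The complement of $G$ in $Y\times Y$ is a projection of the $\sigma$-compact set
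$(Y\times Y\times E)\setminus G'$. Hence $G$ is a $G_\delta$-set, and it contains
$(A_1\cap Y)\times(A_2\cap Y)$. Proposition \ref{rectangle} gives non-empty
compacta $C$ and $D$ with $C\times D\subset G$ and $\dim_F C+\dim_F D\geq d$. Then
$C\times D\times E\subset G'$, and
$$d\geq\dim (C\times D\times E)\geq\dim_F C+\dim_F D+\dim_F E\geq d+1.$$
This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{noncompact}}

We follow the scheme of Anderson and Keisler \cite{a-k}. Put $n=k(d+1)$, and let
$\cc$ be the cardinality of $\R$. Choose linear functionals $\lambda_{i,c}$ on
$\R^n$, where $i\in[kn]$ and $c\in[k]$, such that any $n$ of them are linearly
independent and the functionals
$$\ell_i(x_1,\dots,x_k)=\lambda_{i,1}(x_1)+\dots+\lambda_{i,k}(x_k),
\qquad i\in[kn],$$
form a system of coordinates on $(\R^n)^k$. A generic choice has both properties.
Let $\cal N$ be the set of points of $(\R^n)^k$ at which at most $d$ of the
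$\ell_i$ are rational. This is a N\"obeling space, and $\dim{\cal N}=d$
\cite{engelking}.

Call a family $A_1,\dots,A_k$ of disjoint non-empty subsets of $\R^n$ {\em
admissible} if $A_1\times\dots\times A_k\subset{\cal N}$. There is an admissible
family of singletons, because $\cal N$ is dense.

\begin{proposition}\label{add}
Let $A_1,\dots,A_k$ be an admissible family whose union $A$ has cardinality less
than $\cc$. Then all but fewer than $\cc$ points of $\R^n\setminus A$ can be added
to one of the sets so that the family remains admissible.
\end{proposition}
{\bf Proof.} Let $V\subset\R$ be the $\Q$-linear span of $1$ and of all numbers
$\lambda_{i,c}(a)$ with $a\in A$. Then $|V|<\cc$. Suppose that $x\notin A$ cannot
be added to $A_c$. Then $d+1$ of the $\ell_i$ are rational at some tuple that has
$x$ in position $c$ and points of $A$ in the other positions. Hence
$\lambda_{i,c}(x)\in V$ for $d+1$ values of $i$. If this happens for every $c$,
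then $n$ of the functionals $\lambda_{i,c}$ take values in $V$ at $x$. Any $n$ of
these functionals determine $x$, so there are fewer than $\cc$ such points. \qed

\noindent
{\bf Proof of Theorem \ref{noncompact}.} Enumerate the non-degenerate continua in
$\R^n$ as $K_\alpha$, $\alpha<\cc$. Each of them has cardinality $\cc$. Start with
an admissible family of singletons. At step $\alpha$ use Proposition \ref{add} to
add a point of $K_\alpha$ to one of the sets, and at limit stages take unions. We
obtain an admissible family $A_1,\dots,A_k$ whose union $X$ meets every
non-degenerate continuum in $\R^n$.

If $\dim X\leq n-2$, then $X$ lies in a $G_\delta$-set of dimension at most $n-2$.
The complement of that set in $\R^n$ is $\sigma$-compact and, by the
Menger--Urysohn formula, has positive dimension. So it contains a non-degenerate
continuum missing $X$, which is impossible. Consequently
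$$k(d+1)-1\leq\dim X\leq k\bigl(\dim (A_1\times\dots\times A_k)+1\bigr)-1
\leq k(d+1)-1,$$
and equality holds throughout. \qed

\end{document}
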